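\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Climbing to vertex number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Degree Climbing Algorithm searches a preferential attachment graph $G_n$ for its first vertex by moving repeatedly to a random neighbor of high degree. Frieze and Pegden proved that, when the number $m$ of edges per vertex is large, it succeeds w.h.p.\ in time $O(\omega\log n)$ for any $\omega\to\infty$. We give a short proof, which counts paths and never conditions the graph on the history of the search. The proof also removes the factor $\omega$, as they conjectured, and works from every starting vertex.
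\end{abstract}

\section{Introduction}

Barab\'asi and Albert \cite{BA} proposed preferential attachment as an explanation for power laws in networks, and Bollob\'as, Riordan, Spencer and Tusn\'ady \cite{BRST} made the model precise. Vertices $1,2,\ldots,n$ arrive in turn, and each sends $m$ edges to vertices picked with probability proportional to their current degrees. We write $G_n$ for the resulting multigraph, defined formally in Section \ref{s.model}, and $d(v)$ for the degree of $v$ in $G_n$. The \emph{neighbors} of $v$ are the other vertices joined to it, and its \emph{left} neighbors are those smaller than $v$.

Suppose that we are placed somewhere in $G_n$, that we can see degrees but not labels, and that we will recognize vertex 1 on arrival. How quickly can we get there? Borgs, Brautbar, Chayes, Khanna and Lucier \cite{BBCKL} showed that $O(\log^4 n)$ steps suffice w.h.p., by always exploring a vertex of largest degree adjacent to the set explored so far. Local searches for other special vertices were studied by Brautbar and Kearns \cite{BK}. For root finding when the whole graph is visible, see \cite{BDL,BH}.

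Frieze and Pegden \cite{FP} introduced the following algorithm, which looks only at the neighbors of the current vertex. As in their paper, neighbors are stored in order of degree, so that a move takes constant time. Put $k=\lfloor m/2\rfloor$, and let $\omega=\omega(n)\to\infty$.

\medskip
\noindent{\bf Algorithm {\sc DCA}} (Degree Climbing Algorithm):
\begin{enumerate}[label=\textbf{Step \arabic*},leftmargin=*,itemsep=0pt]
\item Run a random walk on $G_n$ until it has mixed, and call its position $v_1$.
\item Set $t=1$.
\item {\bf repeat}
\item \quad Form the set $C_t$ of the $k$ neighbors of $v_t$ with the highest degrees, breaking ties at random. (If there are fewer than $k$ neighbors, take them all.)
\item \quad Move to a uniformly random $v_{t+1}\in C_t$.
\item \quad Increase $t$ by one.
\item {\bf until} $d(v_t)\ge n^{1/2}/\log^{1/100}n$ (success) or $t>2\omega\log_{4/3}n$ (failure).
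\item After a success, walk at random in the subgraph induced by the vertices of degree at least $n^{1/2}/\log^{1/20}n$, stopping at vertex 1.
\end{enumerate}

\begin{remark}\label{r.step1}
Mihail, Papadimitriou and Saberi \cite{MPS} proved that for $m\ge2$ the conductance of $G_n$ is w.h.p.\ bounded below by a positive constant, so the (lazy) random walk mixes in $O(\log n)$ steps. As in \cite{FP}, this accounts for the cost of Step 1. We make no use of the distribution of $v_1$, so that step may also be omitted.
\end{remark}

The main theorem of \cite{FP} says that for sufficiently large $m$, {\sc DCA} w.h.p.\ finds vertex 1 in time $O(\omega\log n)$. It is conjectured there that $O(\log n)$ is enough. We prove both statements.

\begin{theorem}\label{t.main}
Fix $m\ge10^4$. W.h.p.\ $G_n$ is such that, for every choice of $v_1$, Steps 2--8 reach vertex 1 within $42\log n$ moves with probability $1-o(1)$. In particular, w.h.p.\ {\sc DCA} finds vertex 1 in time $O(\log n)$.
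\end{theorem}

The only earlier proof that we know, that of \cite{FP}, exposes the graph along the trajectory. Most of its length goes into controlling the conditional law of what remains hidden, and into estimating the degree threshold for membership of $C_t$. We need neither. If the algorithm can move from $v$ to $w$, then $v$ has about $m/2$ left neighbors $u$ with $d(u)\le d(w)$. We attach one such \emph{witness} to each step of a path, and count the resulting subgraphs by a first moment calculation. The count shows that few paths are available to the algorithm unless their labels decrease rapidly. Erasing loops turns this into a statement about the walk.

Several ingredients are borrowed. From \cite{FP} we take the aim of showing that the label contracts by a factor $3/4$ per move, the idea of comparing a candidate with the left neighbors of the current vertex, and the treatment of Step 8. Our moment inequality combines the rising factorial martingales of M\'ori \cite{Mori} (see also Pittel \cite{Pittel}) with a subgraph estimate of the kind proved by Bollob\'as and Riordan \cite{BR}. Loop erasure is due to Lawler \cite{Lawler}. Controlling a walk through neighborhoods with at most one cycle is a standard device, used for example by Lubetzky and Sly \cite{LS}. For a recent analysis of \emph{simple} random walk on preferential attachment graphs, by coupling with the local limit, see Sly and Yang \cite{SY}.

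\subsection*{Outline of the paper}
Section \ref{s.prelim} defines the model and proves the one inequality from which our estimates on $G_n$ are derived. Section \ref{s.loop} shows that the main loop, Steps 2--7, passes from $[x^2]$ to $[x]$ in $O(\log x)$ moves, and deduces the theorem. Two routine union bounds are left to the appendix. The following symbols are used throughout.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{rll}
& {\bf Definition} & {\bf Meaning}\\
$k:=$ & $\lfloor m/2\rfloor$ & The number of candidates for a move.\\
$N:=$ & $\log^{1/100}n$ & Reaching $[N]$ ends the main loop.\\
$X_v:=$ & $\dfrac{d(v)}{m(n/v)^{1/2}}$ & The degree of $v$ relative to its typical size.
\end{tabular}
\end{center}

\noindent{\bf Notation:} Logarithms are natural, $[x]=\{1,\ldots,\lfloor x\rfloor\}$, and w.h.p.\ means with probability tending to 1 as $n\to\infty$. We fix $m\ge10^4$ and take $n$ large. Implicit constants depend only on $m$.

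\section{Preliminaries}\label{s.prelim}

\subsection{The preferential attachment graph}\label{s.model}
We use the model of \cite{BRST,BR}, which is the one analyzed in \cite{FP}, in its sequential form. Edges $e=1,\ldots,mn$ are added in order, and edge $e$ has \emph{tail} $\hat e=\lceil e/m\rceil$. To add it, place a half-edge at $\hat e$ and choose uniformly among the $2e-1$ half-edges now present. The vertex of the chosen half-edge is the \emph{head} $h(e)\le\hat e$, and it receives the other half of $e$. Loops and multiple edges may occur.

Let $\cF_e$ be the history of the first $e$ edges, and put
\[
Y_e(u)=m+|\{f\le e:h(f)=u\}|,
\]
so that $Y_{mn}(u)=d(u)$. Then
\begin{equation}\label{e.rule}
\Pr(h(e)=u\mid\cF_{e-1})\le\frac{Y_{e-1}(u)}{2e-1},
\end{equation}
with equality if $u<\hat e$. The probability is zero if $u>\hat e$.

\subsection{An inequality}
For integers $p\ge1$ and $c>-p$, let $(p)_c=\Gamma(p+c)/\Gamma(p)$. We have
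\begin{equation}\label{e.rising}
p^c\le(p)_c,\qquad (p+1)_c=\Bigl(1+\frac cp\Bigr)(p)_c,\qquad p\,(p+1)_c=(p)_{c+1}.
\end{equation}
Let $\kappa(c)=(m)_c/m^c$. This equals $\prod_{i=0}^{c-1}(1+i/m)$ for $c\ge0$ and $\prod_{i=1}^{|c|}(1-i/m)^{-1}$ for $c<0$. Hence
\begin{equation}\label{e.kappa}
\kappa(c)\le c!\quad(c\ge0),\qquad\qquad\kappa(c)\le1.01\quad(|c|\le12).
\end{equation}

\begin{lemma}\label{l.moment}
Let $F\subseteq[mn]$, and prescribe a vertex $g(f)\le\hat f$ for each $f\in F$. Let $\cA$ be the event that $h(f)=g(f)$ for all $f\in F$, and let $b_u=|g^{-1}(u)|$. Let $a_1,\ldots,a_n$ be integers with $|a_u|\le20$. Suppose that $|F|+|\{u:a_u\ne0\}|\le s$, and that every $u$ with $(a_u,b_u)\neq(0,0)$ is at least $y\ge1$. Then
\[
\E\Bigl(\one_\cA\prod_uX_u^{a_u}\Bigr)\le\exp\bigl(O(s^2/y)\bigr)\prod_u\kappa(a_u+b_u)\prod_{f\in F}\frac1{2\sqrt{g(f)\hat f}}.
\]
\end{lemma}

\begin{proof}
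Let $c_u(e)=a_u+|\{f\in F:f>e,\ g(f)=u\}|$, and define
\[
M_e=\one\{h(f)=g(f)\text{ for all }f\in F\cap[e]\}\prod_u\bigl(Y_e(u)\bigr)_{c_u(e)},
\qquad
\sigma_e=\sum_{u<\hat e}\frac{c_u(e)}{2e-1}.
\]
Then $M_0=\prod_u(m)_{a_u+b_u}$ and $M_{mn}\ge\one_\cA\prod_ud(u)^{a_u}$.

If $e\notin F$, then no $c_u$ changes at step $e$, and the choice $h(e)=u$ multiplies $M_{e-1}$ by $1+c_u(e)/Y_{e-1}(u)$. So \eqref{e.rule} gives
\[
\E(M_e\mid\cF_{e-1})\le M_{e-1}\exp\Bigl(\sigma_e+\frac{|c_{\hat e}(e)|}{2e-1}\Bigr).
\]
If $e\in F$, then $c_{g(e)}$ drops by one. The last identity in \eqref{e.rising} and \eqref{e.rule} give
\[
\E(M_e\mid\cF_{e-1})\le\frac{M_{e-1}}{2e-1}.
\]
Since $2e-1\ge\hat e$, both $\sum_e|c_{\hat e}(e)|/(2e-1)$ and $\sum_{f\in F}|\sigma_f|$ are $O(s^2/y)$. Therefore
\[
\E M_{mn}\le M_0\exp\Bigl(O(s^2/y)+\sum_{e=1}^{mn}\sigma_e\Bigr)\prod_{f\in F}\frac1{2f-1}.
\]
Here $1/(2f-1)=\exp(O(1/y))/(2m\hat f)$, and
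\begin{align*}
\sum_{e=1}^{mn}\sigma_e&=\sum_ua_u\sum_{mu<e\le mn}\frac1{2e-1}+\sum_{f\in F}\ \sum_{mg(f)<e<f}\frac1{2e-1}\\
&=\sum_u\frac{a_u}2\log\frac nu+\sum_{f\in F}\frac12\log\frac{\hat f}{g(f)}+O(s/y).
\end{align*}
Dividing by $\prod_u(m\sqrt{n/u})^{a_u}$ and using $\sum_ub_u=|F|$ gives the lemma.
\end{proof}

\subsection{Properties of degrees and neighbors}
Let $\cE$ be the event that $G_n$ has the following three properties.
\begin{enumerate}[label=\textbf{(P\arabic*)}]
\item\label{P1} $d(v)\ge mn^{1/2}\max\{v,N^{1/2}\}^{-3/5}$ for all $v$, and $d(v)\le mn^{1/2}v^{-2/5}$ for all $v\ge N^{1/2}$.
\item\label{P2} Every $v>N$ has at least $m-1$ distinct left neighbors.
\item\label{P3} The subgraph induced by $[N^3]$ is connected.
\end{enumerate}
The appendix shows that $\cE$ occurs w.h.p.

For a fixed graph, repeating Steps 4 and 5 indefinitely defines a Markov chain, which we call the \emph{climbing walk}. Let $Q$ be its transition matrix, and write $v\to w$ if $Q(v,w)>0$. A \emph{witness} for $v\to w$ is a left neighbor $u$ of $v$ with $d(u)\le d(w)$.

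\begin{lemma}\label{l.step}
Suppose that $\cE$ holds, $v>N$ and $v\to w$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $Q(v,w)\le1/k$.
\item There are at least $k$ witnesses for $v\to w$.
\item If $w>N$, then every witness $u$ satisfies $u\ge w^{2/3}$. In particular, $w<v^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{P2}, $v$ has at least $k$ neighbors, which gives (a). At most $k-1$ neighbors of $v$ have degree greater than $d(w)$, so there are at least $(m-1)-(k-1)\ge k$ witnesses. For (c), \ref{P1} and $d(u)\le d(w)$ give $\max\{u,N^{1/2}\}\ge w^{2/3}$, while $w^{2/3}>N^{1/2}$.
\end{proof}

\section{Analysis of the main loop}\label{s.loop}
We divide the climbing walk into phases, each of which takes the square root of the label.

\begin{lemma}\label{l.phase}
For each $x\in[N,n]$ there is an event $\cE_x$, determined by $G_n$ and of probability $1-O(1/\log x)$, with the following property. On any graph satisfying $\cE$ and $\cE_x$, the climbing walk from any vertex of $[x^2]$ visits $[x]$ within $\lceil20\log x\rceil$ moves with probability $1-O(1/\log x)$.
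\end{lemma}

\begin{corollary}\label{c.loop}
W.h.p.\ $G_n$ is such that the climbing walk from any vertex visits $[N]$ within $41\log n$ moves with probability $1-o(1)$.
\end{corollary}

\begin{proof}
Let $x_i=N^{2^i}$, and let $I$ be least with $x_I^2\ge n$, so that $x_I<n$. Since $\sum_i1/\log x_i=O(1/\log N)=o(1)$, w.h.p.\ $\cE$ and all of $\cE_{x_0},\ldots,\cE_{x_I}$ occur. Fix such a graph and apply Lemma \ref{l.phase} with $x=x_I,\ldots,x_0$ in turn, using the strong Markov property. The failure probabilities again sum to $o(1)$. The number of moves is at most $40\log x_I+I+1\le41\log n$.
\end{proof}

\subsection{Analyzing one phase}
We now prove Lemma \ref{l.phase}. Fix $x\in[N,n]$, and note that $x$ is large because $N\to\infty$. Put
\[
L=\log x,\qquad K=\lceil20L\rceil,\qquad J=(x,x^9]\cap[n],\qquad Z=[x^{2/3},x^9]\cap[n].
\]
We follow the walk while it stays in $J$. By Lemma \ref{l.step}(c), the witnesses for its moves within $J$ lie in $Z$. In this subsection the walk is denoted by $v_0,v_1,\ldots$.

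\subsubsection*{Structure of the proof}
Part 1 shows that small subsets of $Z$ span few edges. Part 2 deduces that the walk is unlikely to return to a vertex. Part 3 counts the paths without repeated vertices that the walk could follow. Part 4 combines these by erasing loops. The event $\cE_x$ will be $\cS\cap\cB$, where $\cS$ and $\cB$ are defined in Parts 1 and 3.

\subsection*{Part 1: Small sets are sparse}
Let $\cS$ be the event that every $S\subseteq Z$ with $|S|\le L^2$ spans at most $(1+L^{-1/2})|S|$ edges, counting loops and multiple edges.

\begin{lemma}\label{l.sparse}
$\Pr(\cS)=1-O(1/L)$.
\end{lemma}

\begin{proof}
If $\cS$ fails, take a minimal subgraph $H$, on $p\le L^2$ vertices of $Z$, with $q>(1+L^{-1/2})p$ edges. By minimality, $q=\lfloor(1+L^{-1/2})p\rfloor+1\le3p$ and $H$ has minimum degree at least 2.

Given the vertex set $S$, there are at most $(mp^2)^q$ ways to prescribe the edges of $H$ and their heads. Apply Lemma \ref{l.moment} with all $a_u=0$ and $y=x^{2/3}$. Since $\prod_ub_u!\le q^q$, each prescription occurs with probability at most
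\[
O(1)\,q^q\prod_{v\in S}v^{-\deg_H(v)/2}\le O(1)\,q^q\,x^{-2(q-p)/3}\prod_{v\in S}\frac1v.
\]
Now $\sum_{v\in Z}1/v\le10L$, $mp^2q\le3mL^6$ and $q-p>pL^{-1/2}$. Summing over $S$ and $p$ gives
\[
\Pr(\cS\text{ fails})\le O(1)\sum_{p\ge1}\Bigl((3mL^6)^3\cdot10L\cdot\exp\bigl(-\tfrac23\sqrt L\bigr)\Bigr)^p=O(1/L).\qedhere
\]
\end{proof}

\subsection*{Part 2: Returns are unlikely}
Let $r=\lfloor L^{1/3}\rfloor$.

\begin{lemma}\label{l.return}
Fix a graph satisfying $\cE$ and $\cS$. For any $v_0,w\in J$ and $0\le j\le r$,
\[
\Pr(v_0,\ldots,v_j\in J\text{ and }v_j=w)\le20^{-j}.
\]
\end{lemma}

\begin{proof}
Let $\dist(z)$ be the distance from $z$ to $w$ in the subgraph induced by $J$. We claim that a vertex $z\in J$ with $\dist(z)\le r$ has at most two neighbors $z'\in J$ with $\dist(z')\le\dist(z)$. If it had three, then shortest paths from them to $w$ would form a connected graph avoiding $z$. Adding $z$ and its three edges would give a subgraph with more edges than vertices, on at most $3r+2<\sqrt L$ vertices. This contradicts $\cS$.

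By Lemma \ref{l.step}(a), a move from such a $z$ therefore has probability at most $2/k$ of staying in $J$ without increasing $\dist$. A walk of length $j$ in $J$ that ends at $w$ has $\dist\le r$ throughout, and at least half of its moves do not increase $\dist$. A union bound over the times of these moves bounds the probability by $2^j(2/k)^{j/2}=(8/k)^{j/2}\le20^{-j}$.
\end{proof}

\subsection*{Part 3: Counting paths}
A \emph{climb} of length $\ell\ge0$ is a sequence $z_0\to z_1\to\cdots\to z_\ell$ of distinct vertices of $J$ with $z_0\le x^2$. Let $W_\ell$ be the sum of the final label $z_\ell$ over all climbs of length $\ell$. We bound $W_\ell$ by attaching a witness to each step.

A \emph{comb} of length $\ell$ consists of distinct $z_0,\ldots,z_\ell\in J$ with $z_0\le x^2$, together with $u_0,\ldots,u_{\ell-1}\in Z$, such that
\begin{itemize}[itemsep=0pt]
\item $u_i<z_i$ and $u_i\notin\{z_{i-1},z_{i+1}\}$ for each $i$ (ignore $z_{-1}$), and
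\item no vertex occurs more than twice among the $u_i$.
\end{itemize}
A vertex $u_i$ may equal some other $z_j$, but the $2\ell$ pairs $\{z_i,z_{i+1}\}$ and $\{z_i,u_i\}$ are distinct. The comb is \emph{present} if all these pairs are edges of $G_n$ and $d(u_i)\le d(z_{i+1})$ for each $i$. Let $B_\ell$ be the sum of $z_\ell$ over all present combs of length $\ell$, and let $\cB$ be the event
\[
B_\ell\le x^5\bigl(0.7k(k-4)\bigr)^\ell\qquad\text{for all }0\le\ell\le K.
\]

\begin{lemma}\label{l.comb}
$\Pr(\cB)=1-O(1/L)$.
\end{lemma}

\begin{proof}
Fix a comb of length $\ell\le K$. If it is present, then for each $i$ with $u_i<z_{i+1}$,
\[
1\le\Bigl(\frac{d(z_{i+1})}{d(u_i)}\Bigr)^6=\Bigl(\frac{X_{z_{i+1}}}{X_{u_i}}\Bigr)^6\Bigl(\frac{u_i}{z_{i+1}}\Bigr)^3.
\]
Multiply these inequalities together. There are $m^{2\ell}$ ways to choose which edges realize the $2\ell$ pairs, and for each choice we apply Lemma \ref{l.moment} with $y=x^{2/3}$ and $s=O(L)$. The comb has at most $2\ell+1$ vertices, and at each of them $-12\le a_u\le6$ and $0\le b_u\le4$. So by \eqref{e.kappa}, the comb is present with probability at most
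\[
O(1)\Bigl(\frac{1.01^2m^2}4\Bigr)^\ell\ \prod_{i=0}^{\ell-1}\frac{\min\{1,(u_i/z_{i+1})^3\}}{z_i\sqrt{u_iz_{i+1}}}.
\]
Comparison with integrals gives $\sum_{w\ge1}\sqrt w\,\min\{1,(u/w)^3\}\le\frac43u^{3/2}+u^{1/2}$. Hence, for $z>x$,
\begin{equation}\label{e.contract}
\sum_{u<z}\sum_{w\ge1}w\cdot\frac{\min\{1,(u/w)^3\}}{z\sqrt{uw}}\le\frac1z\sum_{u<z}\Bigl(\frac43u+1\Bigr)\le0.67z.
\end{equation}
Use \eqref{e.contract} to sum over $(u_{\ell-1},z_\ell)$, then over $(u_{\ell-2},z_{\ell-1})$, and so on. Since $\sum_{z_0\le x^2}z_0\le x^4$ and $k(k-4)\ge0.999m^2/4$, we obtain
\[
\E B_\ell\le O(x^4)\Bigl(\frac{0.67\cdot1.01^2m^2}4\Bigr)^\ell\le O(x^4)\bigl(0.7k(k-4)\bigr)^\ell.
\]
By Markov's inequality, $\cB$ fails with probability $O(K/x)=O(1/L)$.
\end{proof}

\begin{lemma}\label{l.climb}
If $\cE$, $\cS$ and $\cB$ hold, then $W_\ell\le x^5(0.7k)^\ell$ for all $0\le\ell\le K$.
\end{lemma}

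\begin{proof}
It is enough to extend each climb $z_0\to\cdots\to z_\ell$ to $(k-4)^\ell$ present combs. By Lemma \ref{l.step}, for each $i<\ell$ we can choose a set $U_i\subseteq Z$ of $k$ witnesses for $z_i\to z_{i+1}$. The set $S=\{z_0,\ldots,z_\ell\}\cup\bigcup_iU_i$ has size at most $L^2$. By $\cS$, every nonempty subset of $S$ induces a graph of average degree less than 3. Repeatedly removing a vertex of degree at most 2 and placing it last, we can order $S$ so that each vertex has at most two earlier neighbors.

Delete from $U_i$ the vertices $z_{i-1},z_{i+1}$ and those that precede $z_i$ in this order. At least $k-4$ vertices remain in $U_i$. If $u$ remains in $U_i$, then $z_i$ is an earlier neighbor of $u$, so $u$ remains in at most two of the sets. Thus every choice of one $u_i$ from each reduced set $U_i$ gives a present comb.
\end{proof}

\subsection*{Part 4: Erasing loops}
\begin{proof}[Proof of Lemma \ref{l.phase}]
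Let $\cE_x=\cS\cap\cB$, which has probability $1-O(1/L)$ by Lemmas \ref{l.sparse} and \ref{l.comb}. Fix a graph satisfying $\cE$ and $\cE_x$, and a starting vertex $v_0$ with $x<v_0\le x^2$. Only the walk is now random.

Let $\cL$ be the event that there are times $i<i'\le K$ with $i'-i>r$, $v_i=v_{i'}$ and $v_i,\ldots,v_{i'}\in J$. Conditioning on the walk up to time $i'-r$ and applying Lemma \ref{l.return} gives
\[
\Pr(\cL)\le K^2\,20^{-r}=O(1/L).
\]

For $t\le K$, let $\cA_t$ be the event that $v_0,\ldots,v_t\in J$ and $\cL$ does not occur. On $\cA_t$, erase loops as follows. Put $z_0=v_0$, and while $z_i\ne v_t$, let $z_{i+1}$ be the vertex following the last occurrence of $z_i$ in $v_0,\ldots,v_t$. This produces a climb $z_0\to\cdots\to z_\ell=v_t$. The walk consists of the $\ell$ moves of this climb, with a closed walk of some length $j_i\in[0,r]$ inserted at each $z_i$.

The lengths $j_0,\ldots,j_\ell$ sum to $t-\ell$, so there are at most $\binom t\ell$ choices for them. By Lemma \ref{l.step}(a), Lemma \ref{l.return} and the Markov property, a given climb and given lengths occur with probability at most $k^{-\ell}20^{-(t-\ell)}$. Lemma \ref{l.climb} now yields
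\begin{equation}\label{e.main}
\E(v_t\one_{\cA_t})\le\sum_{\ell=0}^t\binom t\ell W_\ell\,k^{-\ell}\,20^{-(t-\ell)}\le x^5(0.7+0.05)^t=x^5\Bigl(\frac34\Bigr)^t.
\end{equation}

Suppose that the walk avoids $[x]$ up to time $K$ and that $\cL$ does not occur. If the walk stays in $J$, then $\cA_K$ holds and $v_K>x$. Otherwise it exceeds $x^9$. In that case, Lemma \ref{l.step}(c) shows that it is still in $J$ at the first time $t$ with $v_t>x^6$, so $\cA_t$ holds. By \eqref{e.main} and Markov's inequality, the walk avoids $[x]$ up to time $K$ with probability at most
\[
\Pr(\cL)+\frac{x^5(3/4)^K}x+\sum_{t\ge0}\frac{x^5(3/4)^t}{x^6}\le\Pr(\cL)+\frac5x=O(1/L).
\]
Here we used $(3/4)^K\le x^{-5}$.
\end{proof}

\subsection{Leaving the main loop}
\begin{proof}[Proof of Theorem \ref{t.main}]
Fix a graph satisfying $\cE$ and the conclusion of Corollary \ref{c.loop}. The degree thresholds in Steps 7 and 8 are $n^{1/2}/N$ and $n^{1/2}/N^5$. Since $(mN)^{5/2}\le N^3$ and $(mN^5)^{5/2}\le N^{13}$, property \ref{P1} gives
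\begin{equation}\label{e.nest}
[N]\subseteq\Bigl\{v:d(v)\ge\frac{n^{1/2}}N\Bigr\}\subseteq[N^3]\subseteq\Bigl\{v:d(v)\ge\frac{n^{1/2}}{N^5}\Bigr\}\subseteq[N^{13}].
\end{equation}

Apply Corollary \ref{c.loop} to the walk from $v_2$, the first vertex tested in Step 7. By the first inclusion in \eqref{e.nest}, with probability $1-o(1)$ the main loop ends in success at a time $t\le41\log n+2$. This is before the cutoff $2\omega\log_{4/3}n$.

By \eqref{e.nest} and \ref{P3}, Step 8 then starts in the component of vertex 1 in the subgraph on which it walks. That subgraph has at most $N^{13}$ vertices and $mN^{13}$ edges. In a connected multigraph with $p$ vertices and $q$ edges, the expected time for a random walk to hit any given vertex is at most $2pq$ \cite{AKLLR}. So Step 8 takes $O(N^{26})=O(\log^{0.26}n)$ moves in expectation, and at most $\log^{1/2}n$ moves with probability $1-o(1)$.

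This proves the first statement of the theorem. The second follows from Remark \ref{r.step1}.
\end{proof}

\section{Concluding remarks}
The proof uses the rule for choosing $v_{t+1}$ only through Lemma \ref{l.step}. Informally, no move is very likely, and each move beats many left neighbors in degree. We leave two questions open.
\begin{itemize}
\item What happens for small $m$? We have not optimized the bound $10^4$, but both Lemma \ref{l.return} and Lemma \ref{l.comb} need $m$ to be large. The case $m=2$, raised in \cite{FP}, is not covered.
\item The diameter of $G_n$ is w.h.p.\ asymptotic to $\log n/\log\log n$ \cite{BR}. Can any local algorithm find vertex 1 in $o(\log n)$ moves?
\end{itemize}

\appendix
\section{Proofs of properties \ref{P1}--\ref{P3}}

\subsection*{Proof of \ref{P1}}
Lemma \ref{l.moment} with $F=\emptyset$ and $s=y=1$ gives $\E X_v^{20}=O(1)$ and $\E X_v^{-20}=O(1)$, uniformly in $v$. Let $\bar v=\max\{v,N^{1/2}\}$. By Markov's inequality, the probability that $X_v\notin[\bar v^{-1/10},\bar v^{1/10}]$ for some $v$ is $O(\sum_v\bar v^{-2})=O(N^{-1/2})$. Outside this event, \ref{P1} holds.

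\subsection*{Proof of \ref{P2}}
Suppose that $v$ has at most $m-2$ distinct left neighbors. Then the edges with tail $v$ include two loops, a loop and a double edge, two double edges, or a triple edge. By Lemma \ref{l.moment} with $y=1$, any $j\le4$ given edges with tail $v$ have given heads $u_1,\ldots,u_j$ with probability $O(\prod_i(u_iv)^{-1/2})$. So the four cases have total probability
\[
O\Bigl(\Bigl(\sum_{u\le v}\frac1{uv}\Bigr)^2+\sum_{u\le v}\frac1{(uv)^{3/2}}\Bigr)=O(v^{-3/2}).
\]
The sum over $v>N$ is $O(N^{-1/2})$.

\subsection*{Proof of \ref{P3}}
Bollob\'as and Riordan \cite[Theorem 1]{BR} proved that for fixed $m\ge2$, the graph $G_p$ is connected with probability tending to 1 as $p\to\infty$. The subgraph of $G_n$ induced by $[N^3]$ is $G_p$ with $p=\lfloor N^3\rfloor\to\infty$.

\end{document}
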